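\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}
\title{Stacking the Sieves: Simpler Semi-Streaming Algorithm for Submodular
Maximization under a Cardinality Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the one-pass maximization of a non-negative submodular function over
sets of at most $k$ elements. Alaluf and Feldman (2019) proved that a
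semi-streaming algorithm can reach an approximation ratio of $3+\varepsilon$ for
this problem, and a ratio of $4.282$ in polynomial time. The simplest later
proofs (Kuhnle, 2020; Alaluf et al., 2022) have two layers. An inner algorithm
knows the optimal value and grows several disjoint solutions with a common
threshold, and an outer algorithm runs a copy of the inner one for each guess of
this value. We show that one layer suffices. Our algorithm keeps a single set per
threshold, and gives each element only to the highest threshold that accepts it.
A short elementary argument then yields the ratio $2+\varepsilon$, and the ratio
$1+e+\varepsilon$ in polynomial time, with $O(k\varepsilon^{-2})$ stored elements.
These bounds, which the two-layer approach also attains, imply both theorems of
Alaluf and Feldman.
\end{abstract}

\section{Introduction}

A set function $f\colon 2^\N\to\mathbb{R}$ is \emph{submodular} if
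\[
  f(X)+f(Y)\ \ge\ f(X\cup Y)+f(X\cap Y)
  \qquad\text{for all } X,Y\subseteq\N\enspace.
\]
Such functions model objectives with diminishing returns, such as the quality of
a data summary~\cite{BMKK14} or the influence of a group in a social
network~\cite{KKT15}. In these applications one looks for a valuable set of at
most $k$ elements, and the ground set $\N$ is often too large to keep in memory.
This calls for a \emph{semi-streaming} algorithm, which reads $\N$ once, in an
adversarial order, using $k\cdot\operatorname{polylog}(k,|\N|)$ space.

For monotone $f$, the standard solution is Sieve-Streaming, a
$(2+\varepsilon)$-approximation algorithm of Badanidiyuru et al.~\cite{BMKK14}.
A \emph{sieve} with threshold $\tau$ is a set that accepts an arriving element if
this raises its value by at least $\tau$. The right threshold depends on the
unknown optimal value, so Sieve-Streaming tries a geometric grid of thresholds.
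Alaluf and Feldman~\cite{AF19} carried this method over to non-negative functions
that need not be monotone. Their Theorem~1.1 gives a
$(3+\varepsilon)$-approximation storing $O(k\varepsilon^{-2}\log k)$ elements, and
their Theorem~1.2 gives a polynomial time $4.282$-approximation storing
$O(k\log k)$ elements. Their sieve is fractional, and the proofs rely on the
multilinear and Lov\'asz extensions, on rounding, and on sampling estimates.

Kuhnle~\cite{Kuh20} and Alaluf, Ene, Feldman, Nguyen and Suh~\cite{AEFNS22} later
found combinatorial proofs with better ratios. These are the simplest proofs we
are aware of, and they share a two-layer design. The inner layer assumes that the
optimal value is known, and grows about $1/\varepsilon$ disjoint sieves with one
common threshold. Its analysis first handles the case in which a sieve fills up,
and then the case in which none does. The outer layer runs a copy of the inner
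one for every guess in a moving range. It needs an analysis of its own, which
shows that the final range contains a good guess, and that the copy for this
guess lost nothing by starting in the middle of the stream. (This part is carried
out in~\cite{AEFNS22}, while~\cite{Kuh20} sketches it and refers to earlier work.)

In this paper we observe that the grid of thresholds can itself supply the
disjoint sieves. We keep one sieve per threshold, stack the sieves with the higher
thresholds on top, and let each element fall until some sieve catches it. The
sieves are then disjoint, and if the grid is fine, neighboring sieves have almost
the same threshold. Furthermore, an element reaches a low sieve only after all the
higher ones have refused it, so the bottom of the stack can be erased without
affecting the rest. We erase a sieve as soon as we have a solution worth $k$ times
its threshold. The proof simply inspects the lowest few sieves that survive. None
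of them can be full, and their thresholds are tied to the value of a solution that
we already hold. Hence, there is no idealized algorithm to simulate, no good guess
to locate, and no case of a full sieve. This gives short proofs of the next two
theorems.

\begin{theorem}\label{thm:unbounded}
Let $\varepsilon\in(0,1]$ be a constant. Maximization of a non-negative submodular
function under a cardinality constraint admits a deterministic semi-streaming
$(2+\varepsilon)$-approximation algorithm that stores $O(k\varepsilon^{-2})$
elements.
\end{theorem}

The only super-polynomial step behind Theorem~\ref{thm:unbounded} is an exhaustive
search among the elements that remain after the pass. Replacing it with the Random
Greedy algorithm of Buchbinder et al.~\cite{BFNS14} gives the second theorem. As
in~\cite{AF19}, the ratio of a randomized algorithm refers to the expected value
of its output.

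\begin{theorem}\label{thm:polynomial}
Let $\varepsilon\in(0,1]$ be a constant. The same problem admits a
\emph{polynomial time} semi-streaming $(1+e+\varepsilon)$-approximation algorithm
that stores $O(k\varepsilon^{-2})$ elements. In particular, $\varepsilon=1/2$ gives
a ratio below $4.22$ with $O(k)$ stored elements.
\end{theorem}

These theorems imply the respective theorems of~\cite{AF19}, in both ratio and
memory. The bounds themselves already follow from~\cite{AEFNS22}; our contribution
is the simpler algorithm and proof. All the facts we use, including the guarantee
of Random Greedy, are derived below from the definition of submodularity.

\subsection{Additional Related Work}

Several of our ingredients come from earlier papers. Placing an element in the
first bucket that accepts it, in decreasing order of thresholds, is a rule of
Mitrovi\'c et al.~\cite{MBNTC17}. They use it to protect a summary of a monotone
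function against deletions, and they run a separate copy of their structure for
each guess of the optimal value. Erasing thresholds according to the best solution
found, and the resulting geometric sum for the memory, are due to Kazemi et
al.~\cite{KMZLK19}. Disjoint solutions are a well-known remedy for
non-monotonicity~\cite{FHK17,GRST10}, and offline post-processing of the stored
elements appears in~\cite{AF19,CGQ15}. Finally, the proof of
Lemma~\ref{lem:upper} replaces the lost elements of the optimum with elements of a
sieve, which is a variant of Lemma~1 of Kuhnle~\cite{Kuh20}. What is new here, to
our knowledge, is that a single stack both copes with non-monotonicity and removes
the need to know the optimal value.

Before~\cite{AF19}, the best ratio for the problem was $5.828$, obtained by
Feldman et al.~\cite{FKK18} through local search. The ratio $2$ cannot be beaten
by a semi-streaming algorithm~\cite{AF19}, even for monotone
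functions~\cite{FNSZ23}. Recent work on the streaming model treats matroid
constraints~\cite{HMM26} and random arrival orders~\cite{BFLS26}.

\section{Preliminaries}

Throughout, $f\colon 2^\N\to\mathbb{R}_{\ge0}$ is submodular. We write
$f(X\mid A)=f(A\cup X)-f(A)$, and shorten $f(\{u\}\mid A)$ to $f(u\mid A)$.
Submodularity gives $f(u\mid A)\ge f(u\mid A')$ whenever $A\subseteq A'$ and
$u\notin A'$. It also gives the following standard inequality.

\begin{lemma}\label{lem:subadditive}
For every set $A$ and pairwise disjoint sets $X_1,\dots,X_r$,
\[
  f(X_1\cup\dots\cup X_r\mid A)\ \le\ \sum_{i=1}^r f(X_i\mid A)\enspace.
\]
\end{lemma}
\begin{proof}
Apply submodularity to $A\cup X_1\cup\dots\cup X_{r-1}$ and $A\cup X_r$, whose
intersection is $A$, and use induction on $r$.
\end{proof}

The next corollary is a special case of Lemma~2.2 of~\cite{BFNS14}.

\begin{corollary}\label{cor:average}
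For every set $A$ and pairwise disjoint sets $X_1,\dots,X_r$,
\[
  \frac1r\sum_{i=1}^r f(A\cup X_i)\ \ge\ \Bigl(1-\frac1r\Bigr) f(A)\enspace.
\]
\end{corollary}
\begin{proof}
Since $f$ is non-negative, the left side in Lemma~\ref{lem:subadditive} is at
least $-f(A)$. Add $r\cdot f(A)$ to both sides and divide by $r$.
\end{proof}

A set is \emph{feasible} if it has at most $k$ elements, where $k\ge1$. Let $\OPT$
be a feasible set of maximum value, and let $\OPT_U$ be a feasible subset of
$U\subseteq\N$ of maximum value. As in~\cite{AF19}, the function is accessed
through a value oracle, and an element or a value takes $O(1)$ space.

\section{Our Algorithm}

Algorithm~\ref{alg:stack} has one integer parameter $p\ge3$. Let $q=1-p^{-2}$. The
\emph{thresholds} are the numbers $q^j$ with $j\in\mathbb{Z}$, and each threshold
$\tau$ has a sieve $S_\tau$. Only non-empty sieves are actually kept in memory. The
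algorithm also keeps a copy $B$ of the most valuable set that any sieve has held so
far. We say that
\[
  \text{a threshold $\tau$ and its sieve are \emph{active} as long as }
  k\tau>f(B)\enspace.
\]
An arriving element $u$ goes to the highest active sieve that accepts it, if any
does. This is well defined because $f(u\mid S_\tau)\le f(u\mid\varnothing)$, so no
threshold above $f(u\mid\varnothing)$ accepts $u$. After the pass, an offline
$\beta$-approximation algorithm is run once on the union of the active sieves.

\begin{algorithm}[ht]
\caption{\texttt{Sieve Stack} $(p)$}\label{alg:stack}
\DontPrintSemicolon
Start with $B$ and all the sieves empty.\;
\For{each arriving element $u$}{
  \If{$f(u\mid S_\tau)\ge\tau$ for some active threshold $\tau$}{
    Take the largest such $\tau$, and add $u$ to $S_\tau$.\;
    \If{$f(S_\tau)>f(B)$}{
      Copy $S_\tau$ to $B$, and erase the sieves that are no longer active.\;
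    }
  }
}
Let $U$ be the union of the active sieves.\;
Compute a feasible set $R\subseteq U$ with $\E[f(R)]\ge f(\OPT_U)/\beta$.\;
\Return whichever of $B$ and $R$ has the larger value.\;
\end{algorithm}

The pass is deterministic, and $f(B)$ never decreases during it. Thus, a threshold
that is active at some time has been active from the start. The analysis rests on
the following invariant.

\begin{observation}\label{obs:invariant}
Before and after the processing of each element, the active sieves are pairwise
disjoint, $B$ is feasible, and every active threshold $\tau$ obeys
\begin{equation}\label{eq:invariant}
  \tau\,|S_\tau|\ \le\ f(S_\tau)\ \le\ f(B)\ <\ k\tau\enspace.
\end{equation}
\end{observation}
\begin{proof}
No element enters two sieves. The first inequality holds because
$f(\varnothing)\ge0$ and each insertion gains at least $\tau$. The other two are
the definitions of $B$ and of an active threshold. By~\eqref{eq:invariant}, an
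active sieve has fewer than $k$ elements when an element arrives, so it has at most
$k$ if it is then copied to $B$.
\end{proof}

The invariant also bounds the resources used by the pass.

\begin{observation}\label{obs:space}
The pass can be implemented in polynomial time and $O(p^2k)$ space. In particular,
it stores $O(p^2k)$ elements.
\end{observation}
\begin{proof}
While $f(B)=0$, all the sieves are empty by~\eqref{eq:invariant}. Otherwise there
is a smallest active threshold, and we list the active thresholds as
$\tau_1<\tau_2<\dotsb$, where $\tau_i=\tau_1/q^{i-1}$. By~\eqref{eq:invariant},
\[
  \sum_{i\ge1}|S_{\tau_i}|\ \le\ \frac{f(B)}{\tau_1}\sum_{i\ge1}q^{i-1}
  \ <\ p^2k\enspace.
\]
We store $B$ and the non-empty active sieves, each with the exponent of its
threshold. An element $u$ with $f(u\mid\varnothing)\le0$ is accepted nowhere. For
any other $u$, we test the active thresholds $\tau\le f(u\mid\varnothing)$ in
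decreasing order. An empty sieve in this range accepts $u$, so at most $p^2k$ tests
are made.
\end{proof}

We turn to the approximation ratio. From here on, $B$, $S_\tau$ and the word
``active'' refer to the end of the stream. We bound $f(\OPT\cup S_\tau)$ from both
sides. Corollary~\ref{cor:average} will give the lower bound, and the next lemma
gives the upper bound.

\begin{lemma}\label{lem:upper}
Every active threshold $\tau$ obeys $f(\OPT\cup S_\tau)\le f(\OPT_U)+k\tau$.
\end{lemma}
\begin{proof}
Write $S=S_\tau$, and let $L=\OPT\setminus U$ be the lost part of the optimum. An
element that meets the test of $S_\tau$ on arrival is placed in a sieve of
threshold at least $\tau$, and no such sieve is ever erased. Hence, every $u\in L$
failed this test. Since $S_\tau$ only grows, $f(u\mid S)<\tau$, and
Lemma~\ref{lem:subadditive} gives
\begin{equation}\label{eq:lost}
  f(S\cup L)\ \le\ f(S)+\tau|L|\enspace.
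\end{equation}

We now fill the places of $L$ with elements of $S$. Let $Q$ consist of the first
$|L|$ elements inserted into $S$, or of all of $S$ if $|S|<|L|$. Each insertion
gained at least $\tau$, so
\begin{equation}\label{eq:prefix}
  f(Q)\ \ge\ \min\{\tau|L|,\,f(S)\}\enspace.
\end{equation}
The set $X=Q\cup\bigl((\OPT\cap U)\setminus S\bigr)$ is a subset of $U$ with at most
$|L|+|\OPT\cap U|\le k$ elements. The sets $X$ and $S\cup L$ have union
$\OPT\cup S$ and intersection $Q$. Therefore, by submodularity, \eqref{eq:lost}
and~\eqref{eq:prefix},
\[
  f(\OPT\cup S)\ \le\ f(X)+f(S\cup L)-f(Q)
  \ \le\ f(\OPT_U)+\max\{\tau|L|,\,f(S)\}\enspace.
\]
The maximum is at most $k\tau$, by $|L|\le k$ and~\eqref{eq:invariant}.
\end{proof}

Applying the lemma to the $p$ lowest active sieves gives the main inequality.

\begin{corollary}\label{cor:main}
$f(\OPT_U)+f(B)\ \ge\ (1-1/p)^2\cdot f(\OPT)$.
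\end{corollary}
\begin{proof}
If $f(B)=0$, then all the sieves are active and empty, and we let $\tau\to0$ in
Lemma~\ref{lem:upper}. Otherwise, let $\tau_1<\dots<\tau_p$ be the $p$ smallest
active thresholds. Their sieves are disjoint, so Corollary~\ref{cor:average} and
Lemma~\ref{lem:upper} give
\begin{equation}\label{eq:sandwich}
  \Bigl(1-\frac1p\Bigr)f(\OPT)\ \le\ \frac1p\sum_{i=1}^p f(\OPT\cup S_{\tau_i})
  \ \le\ f(\OPT_U)+k\tau_p\enspace.
\end{equation}
The threshold $q\tau_1=q^p\tau_p$ is not active. Thus, by Bernoulli's inequality,
\[
  f(B)\ \ge\ (1-p^{-2})^p\cdot k\tau_p\ \ge\ (1-1/p)\cdot k\tau_p\enspace.
\]
The corollary follows upon multiplying~\eqref{eq:sandwich} by $1-1/p$.
\end{proof}

We collect the guarantees of the algorithm in one statement.

\begin{proposition}\label{prop:summary}
Let $\varepsilon\in(0,1]$ and $p=2+\lceil8/\varepsilon\rceil$. Then
Algorithm~\ref{alg:stack} has an approximation ratio of at most
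$(1+\beta)(1+\varepsilon/4)$. Apart from the computation of $R$, it runs in
polynomial time and $O(k\varepsilon^{-2})$ space.
\end{proposition}
\begin{proof}
The output is feasible by Observation~\ref{obs:invariant}, and the time and space
bounds are those of Observation~\ref{obs:space}. By Corollary~\ref{cor:main},
\[
  (1+\beta)\cdot\E[\max\{f(B),f(R)\}]\ \ge\ f(B)+f(\OPT_U)
  \ \ge\ \Bigl(1-\frac2p\Bigr)f(\OPT)\ \ge\ \frac{f(\OPT)}{1+\varepsilon/4}
  \enspace.\qedhere
\]
\end{proof}

The two theorems differ only in how $R$ is computed.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Enumerate the feasible subsets of $U$, and let $R$ be the best one. This is
deterministic, takes $O(k\varepsilon^{-2})$ space, and has $\beta=1$. By
Proposition~\ref{prop:summary}, the ratio is at most
$2(1+\varepsilon/4)\le2+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
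Compute $R$ with Random Greedy~\cite{BFNS14}, which runs in polynomial time and
$O(|U|+k)$ space, and has $\beta=e$ (see Lemma~\ref{lem:greedy}). By
Proposition~\ref{prop:summary}, the space is $O(k\varepsilon^{-2})$, and the ratio
is at most $(1+e)(1+\varepsilon/4)\le1+e+\varepsilon$.
\end{proof}

\appendix
\section{Details about Random Greedy}

The algorithm and the analysis in this appendix are due to Buchbinder et
al.~\cite{BFNS14}. We reproduce them so that Theorem~\ref{thm:polynomial} depends
on no outside result.

\begin{lemma}[Buchbinder et al.~\cite{BFNS14}]\label{lem:greedy}
Given $U\subseteq\N$, one can compute in polynomial time and $O(|U|+k)$ space a
random feasible set $R\subseteq U$ with $\E[f(R)]\ge f(\OPT_U)/e$.
\end{lemma}
\begin{proof}
Start with $R_0=\varnothing$. In round $i=1,\dots,k$, let $M_i$ consist of the $k$
elements $u\in U\setminus R_{i-1}$ with the largest positive marginals
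$f(u\mid R_{i-1})$, or of all the elements with a positive marginal if there are
fewer. List the singletons of $M_i$, and pad the list to length $k$ with empty
sets. Let $R_i$ be the union of $R_{i-1}$ and a uniformly random entry of the list.
The output is $R=R_k$. Feasibility and the resource bounds are immediate.

Write $O=\OPT_U$ and $c=1-1/k$ (with $c^0=1$ also for $k=1$). The entries of the
list are disjoint, so Corollary~\ref{cor:average} gives
$\E[f(O\cup R_i)]\ge c\cdot\E[f(O\cup R_{i-1})]$, and hence
$\E[f(O\cup R_i)]\ge c^if(O)$. Next, by the choice of $M_i$ and
Lemma~\ref{lem:subadditive}, the expected gain of round $i$ given $R_{i-1}$ is
\[
  \frac1k\sum_{u\in M_i}f(u\mid R_{i-1})
  \ \ge\ \frac1k\sum_{u\in O\setminus R_{i-1}}f(u\mid R_{i-1})
  \ \ge\ \frac{f(O\cup R_{i-1})-f(R_{i-1})}{k}\enspace.
\]
Therefore, $\E[f(R_i)]\ge c\cdot\E[f(R_{i-1})]+c^{i-1}f(O)/k$. Since $f(R_0)\ge0$,
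induction gives $\E[f(R_i)]\ge(i/k)\,c^{i-1}f(O)$ for $1\le i\le k$. The lemma
follows by taking $i=k$, because $(1-1/k)^{k-1}\ge1/e$.
\end{proof}

\end{document}
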